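\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Ric}{\operatorname{Ric}_g}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Cc}{\mathcal C}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{The first Steklov eigenvalue on K\"ahler manifolds with non-negative Ricci curvature: Escobar's conjecture for umbilic and Sasakian boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Escobar's conjectured lower bound for the first Steklov eigenvalue is now known to fail under non-negative Ricci curvature, even when the boundary is umbilic. We prove the conjecture, with its rigidity statement, for K\"ahler manifolds whose boundary is umbilic, is Sasakian, or more generally has isometric Reeb flow. With no such condition on the boundary, we prove the conjectured inequality on K\"ahler manifolds for all functions orthogonal to the Hardy space.
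\end{abstract}

\section{Introduction}

Throughout, $(M^{n+1},g)$ is a smooth, compact, connected Riemannian manifold with boundary $\Sigma^n\neq\emptyset$ and outward unit normal $\nu$. A number $\sigma$ is a Steklov eigenvalue if the problem
\begin{equation}\label{stek}
\Delta f=0\ \text{ in }M,\qquad \partial_\nu f=\sigma f\ \text{ on }\Sigma
\end{equation}
has a solution $f\not\equiv0$. These numbers form a sequence $0=\sigma_0<\sigma_1\le\sigma_2\le\dots\to\infty$. They are the eigenvalues of the Dirichlet-to-Neumann operator $\Lambda$, a self-adjoint pseudodifferential operator on $\Sigma$ with principal symbol $|\eta|$. See \cite{CGGS} for a survey.

We write $A(Y,W)=g(\nabla_Y\nu,W)$ for the second fundamental form of $\Sigma$, and use the same letter for the shape operator. Its eigenvalues are the principal curvatures $\kappa_i$, and $H=\tr A$.

\subsection{Escobar's conjecture and its counterexamples}

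For a plane domain whose boundary has curvature at least $\kappa>0$, Payne \cite{Pay} proved that $\sigma_1\ge\kappa$, with equality only for the disc of radius $1/\kappa$. Escobar \cite{E97} extended this to surfaces of non-negative curvature. In higher dimensions he obtained half of the expected bound from Reilly's formula \cite{Rei}.

\begin{thmA}[\cite{E97}]
If $n\ge2$, $\Ric\ge0$ and $\kappa_i\ge\kappa>0$, then $\sigma_1>\kappa/2$.
\end{thmA}

\begin{conj}[\cite{E99}]
Under the same hypotheses $\sigma_1\ge\kappa$, and equality characterises the Euclidean ball of radius $1/\kappa$.
\end{conj}

The conjecture is true for rotationally symmetric metrics \cite{Mon}, and Xia and Xiong \cite{XX} proved it when the sectional curvature is non-negative. Duncan and Kumar \cite{DK} improved Theorem A by a term depending on the rolling radius and on upper bounds for the sectional and principal curvatures. Liu and Yang \cite{LY} gave improvements depending on a lower sectional curvature bound.

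In general, however, the conjecture is false. Counterexamples were found in 2026 by Girouard and H\'eli\`ere \cite{GH} in dimension three, and by Sun, Wang and Wang \cite{SWW} in all dimensions $n+1\ge100$. The latter examples are conformal to the Euclidean ball, so their boundaries are umbilic.

This leaves two problems. One is to find the optimal constant in Theorem A, as asked in \cite{GH}. We do not solve that problem here. The other is to find classes of manifolds in which a Ricci bound does imply Escobar's sharp inequality. We give such a class, with no assumption on sectional curvature and no symmetry in the interior.

\subsection{Overview of results}

From now on $(M,g,J)$ is K\"ahler, of real dimension $n+1=2m\ge4$. The \emph{Reeb field} of $\Sigma$ is the unit tangent field $\xi=J\nu$, and $\Cc\subset T\Sigma$ is its orthogonal complement, which is $J$-invariant. One says that $\Sigma$ has \emph{isometric Reeb flow} if $\xi$ is a Killing field of the induced metric (see \cite{Oku,BS}). Since $\nabla_Y\xi=JAY$, this is equivalent to the following pointwise condition on the shape operator:
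\begin{equation}\label{reeb}
A\xi=\alpha\xi\ \text{ for some function }\alpha,\qquad AJ=JA\ \text{ on }\Cc .
\end{equation}
Our main result is the following.

\begin{thm}\label{main}
Let $(M^{2m},g,J)$, $m\ge2$, be a compact connected K\"ahler manifold with non-empty boundary $\Sigma$. Suppose that:
\begin{enumerate}
\item $\Ric\ge0$ in $M$,
\item $\kappa_i\ge\kappa>0$ on $\Sigma$ for each $i$,
\item $\Sigma$ has isometric Reeb flow.
\end{enumerate}
Then $\sigma_1\ge\kappa$. Equality holds if and only if $M$ is isometric to the Euclidean ball of radius $1/\kappa$.
\end{thm}

Umbilic hypersurfaces satisfy \eqref{reeb}, and the Reeb field of a Sasakian structure is Killing. We therefore obtain:

\begin{cor}\label{umb}
Escobar's conjecture holds for every K\"ahler manifold of complex dimension at least two whose boundary is umbilic, or is Sasakian in the induced structure.
\end{cor}

\begin{rmk}
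By \cite{SWW}, the umbilic case of Corollary \ref{umb} is false without the K\"ahler hypothesis. Theorem \ref{main} is also not contained in \cite{XX}. For instance, it applies to large $U(m)$-invariant domains in the Ricci-flat spaces of Eguchi--Hanson and Calabi. Assumption 3 is unaffected by any change of the K\"ahler metric away from $\Sigma$.
\end{rmk}

The main ingredient does not need Assumption 3. Let $P=\frac12(1-iJ)$ be the projection onto vectors of type $(1,0)$. For a complex function $u$ on $\Sigma$, put
\[
Du=P\nabla^{\Cc}u,
\]
where $\nabla^\Cc u$ is the $\Cc$-component of the gradient. Thus $D$ is the operator $\bar\partial_b$ with its index raised. The \emph{Hardy space} $\Hh$ is the closed subspace of $L^2(\Sigma)$ consisting of CR functions, that is, of weak solutions of $Dh=0$.

\begin{thm}\label{hardy}
Let $M$ be as in Theorem \ref{main}, satisfying only Assumptions 1 and 2. Then every $u\in C^\infty(M,\mathbb C)$ satisfies
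\begin{equation}\label{dbar}
2\int_M|\bar\partial u|^2\,dv_g\ \ge\ \kappa\inf_{h\in\Hh}\int_\Sigma|u-h|^2\,dS_g ,
\end{equation}
and the inequality is strict if $u|_\Sigma\notin\Hh$. In particular, if $u$ is real and $u|_\Sigma\not\equiv 0$ is orthogonal to $\Hh$, then
\begin{equation}\label{orth}
\int_M|\nabla u|^2\,dv_g>\kappa\int_\Sigma u^2\,dS_g .
\end{equation}
\end{thm}

Our last result allows the Reeb flow to be isometric only after a change of speed, provided that the symmetry extends to the interior. Near a fixed point, a holomorphic circle action linearises to $(e^{iw_1s},\dots,e^{iw_ms})$. The integers $w_j$ are its weights at that point.

\begin{thm}\label{circle}
The conclusions of Theorem \ref{main} remain true if Assumption 3 is replaced by:
\begin{enumerate}
\item[$3'$.] $M$ has a holomorphic isometric action of $\mathbb R/2\pi\mathbb Z$ whose generator $K$ equals $q\xi$ on $\Sigma$ for a positive function $q$, and whose weights satisfy $w_1+\dots+w_m\le m$ at every fixed point.
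\end{enumerate}
\end{thm}

The condition on the weights holds whenever the action is free away from its fixed points. For example, Theorem \ref{circle} applies to the compact, strictly convex sublevel sets of the moment map, for any K\"ahler metric on $\mathbb C^m$ that has $\Ric\ge0$ and is invariant under $z\mapsto e^{is}z$.

In Section \ref{S2} we derive the integral formula on which everything rests and outline the argument. Theorems \ref{hardy}, \ref{main} and \ref{circle} are proved, in that order, in Sections \ref{S31}, \ref{S32} and \ref{S33}.

\section{An initial lemma and outline of the proofs}\label{S2}

We extend $g$, $A$ and $\Ric$ complex bilinearly and write $|X|^2=g(X,\bar X)$. The Hermitian product and norm of $L^2(\Sigma)$ are $(\cdot,\cdot)$ and $\|\cdot\|$, and a superscript $T$ denotes the part tangent to $\Sigma$. Define an operator on $C^\infty(\Sigma,\mathbb C)$ by
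\[
B=\Lambda+i\xi .
\]
Since $A$ is symmetric and $J$ is skew, $\dv_\Sigma\xi=0$. Hence $B$ is symmetric. Operators of this type are familiar from the reduction of the $\bar\partial$-Neumann problem to the boundary \cite{GS}.

Let $u$ be a complex harmonic function and let $X=P\nabla u$, so that $g(X,\cdot)=\bar\partial u$. As $J$ is parallel and $\nabla^2u$ is symmetric, $\dv(J\nabla u)=0$, and so $\dv X=0$. Using $JX=iX$, we find on $\Sigma$ that
\begin{equation}\label{comp}
\varphi:=g(X,\nu)=\tfrac12Bu,\qquad X^T=Du-i\varphi\,\xi,\qquad |X^T|^2=|Du|^2+|\varphi|^2 .
\end{equation}
Since $|X|^2=g(X,\nabla\bar u)$, the divergence theorem gives
\begin{equation}\label{energy}
(Bu,u)=2\int_M|\bar\partial u|^2\,dv_g .
\end{equation}
Thus $B\ge0$, and $Bu=0$ exactly when $u$ is holomorphic. Complex conjugation gives $\Lambda-i\xi\ge0$, which can be written as
\begin{equation}\label{conj}
2(i\xi\psi,\psi)\le(B\psi,\psi)\qquad\text{for all }\psi\in C^\infty(\Sigma,\mathbb C).
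\end{equation}

\begin{lem}\label{L1}
With the notation above, let $\nabla^{0,2}u$ be the $(0,2)$-part of the Hessian of $u$. Then
\begin{multline}\label{id}
\int_M\big(|\nabla^{0,2}u|^2+\Ric(X,\bar X)\big)\,dv_g+\int_\Sigma\big(A(X^T,\bar X^T)+H|\varphi|^2\big)\,dS_g\\
=2\re(Du,D\varphi)+2(i\xi\varphi,\varphi).
\end{multline}
Consequently, if $\Ric\ge0$ and $\kappa_i\ge\kappa$, then every $u\in C^\infty(\Sigma,\mathbb C)$ satisfies
\begin{equation}\label{key}
\kappa\|Du\|^2+\frac{(n+1)\kappa}{4}\|Bu\|^2\le\re(Du,DBu)+\frac14(B^2u,Bu).
\end{equation}
\end{lem}

\begin{proof}
For a real vector field $Y$, the Ricci identity gives
\[
\dv\big(Y\dv Y-\nabla_YY\big)=(\dv Y)^2-\tr(\nabla Y\circ\nabla Y)-\Ric(Y,Y).
\]
Write $Y=Y^T+y\nu$ on $\Sigma$. The normal component of $Y\dv Y-\nabla_YY$ is then
\[
y\big(\dv_\Sigma Y^T+Hy\big)-Y^T(y)+A(Y^T,Y^T).
\]
Integrating by parts on $\Sigma$, we obtain Reilly's formula for vector fields:
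\begin{multline}\label{reilly}
\int_M\big((\dv Y)^2-\tr(\nabla Y\circ\nabla Y)-\Ric(Y,Y)\big)\,dv_g\\
=\int_\Sigma\big(A(Y^T,Y^T)+Hy^2-2Y^T(y)\big)\,dS_g .
\end{multline}
Add this formula for the real and imaginary parts of $X$. Since $\dv X=0$,
\[
\int_M\big(\tr(\nabla X\circ\nabla\bar X)+\Ric(X,\bar X)\big)+\int_\Sigma\big(A(X^T,\bar X^T)+H|\varphi|^2\big)=2\re\int_\Sigma X^T(\bar\varphi).
\]
Let $S$ be the Hessian of $u$, viewed as a complex symmetric endomorphism, so that $\bar S=S^*$. Then $\nabla X=PS$. As $P$ and $\bar P$ are orthogonal projections,
\[
\tr(\nabla X\circ\nabla\bar X)=\tr(PS\bar PS^*)=|PS\bar P|^2=|\nabla^{0,2}u|^2 .
\]
By \eqref{comp},
\[
X^T(\bar\varphi)=g(Du,\overline{D\varphi})+\varphi\,\overline{i\xi\varphi}.
\]
This proves \eqref{id}.

For \eqref{key}, apply \eqref{id} to the harmonic extension of $u$. The left side is at least $\kappa\|Du\|^2+(n+1)\kappa\|\varphi\|^2$. By \eqref{conj}, the right side is at most $2\re(Du,D\varphi)+(B\varphi,\varphi)$. Now substitute $\varphi=\frac12Bu$.
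\end{proof}

\begin{rmk}
Formula \eqref{id} is a version of the Morrey--Kohn identity \cite{FK} in which no boundary condition is imposed. Guedj, Kolev and Yeganefar \cite{GKY} used the same part of the Hessian to estimate the first Dirichlet eigenvalue of convex domains in K\"ahler manifolds. Reilly-type formulae for the $(1,1)$-part, in which no Ricci term appears, are due to Martino and Montanari \cite{MM} and Wang \cite{Wan}.
\end{rmk}

We now describe the proof of Theorem \ref{main}. Escobar's proof of Theorem A inserts a Steklov eigenfunction into Reilly's formula. Inserting one into \eqref{key} is of little use, because $\Lambda$ need not commute with $\xi$.

Instead, following the semigroup method of Bakry and \'Emery \cite{BE}, we read \eqref{key} as saying that $\|Du\|^2+\frac14\|Bu\|^2$ decays at rate $2\kappa$ along the flow $\partial_tu=-Bu$. This yields a spectral gap of size $\kappa$ for $B$, although $B$ is not elliptic and has an infinite-dimensional kernel. On real functions the quadratic forms of $B$ and $\Lambda$ agree, and Theorem \ref{hardy} follows.

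It remains to treat the Hardy space. If the Reeb flow is isometric, then $\Hh$ is spanned by eigenfunctions of $\xi$. The Cauchy--Riemann equations make these Steklov eigenfunctions, whatever the K\"ahler metric is in the interior. A second application of \eqref{id} shows that their non-zero eigenvalues are at least $\kappa$.

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{hardy}}\label{S31}

We first check that the flow exists and preserves smoothness.

\begin{lem}\label{flow}
For each $u_0\in C^\infty(\Sigma,\mathbb C)$ there is a smooth solution of $\partial_tu=-Bu$ on $[0,\infty)\times\Sigma$ with $u(0)=u_0$.
\end{lem}

\begin{proof}
For $0<\ep\le1$, the operator $B_\ep=B+\ep\Lambda$ is symmetric and non-negative. It is elliptic, since its principal symbol is $(1+\ep)|\eta|-\eta(\xi)$. Hence $u_\ep(t)=e^{-tB_\ep}u_0$ is smooth.

Let $Q=(1-\Delta_\Sigma)^k$. The commutators $[Q,\Lambda]$ and $[Q,\xi]$ have order at most $2k$. Therefore
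\[
\frac{d}{dt}\|Qu_\ep\|^2=-2(B_\ep Qu_\ep,Qu_\ep)-2\re([Q,B_\ep]u_\ep,Qu_\ep)\le C_k\|Qu_\ep\|^2,
\]
with $C_k$ independent of $\ep$. Together with the equation, this bounds all derivatives of $u_\ep$ on bounded time intervals, uniformly in $\ep$. A subsequence converges to the required solution as $\ep\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hardy}]
If $u$ is harmonic and $v|_\Sigma=0$, then $\int_Mg(P\nabla u,\nabla\bar v)\,dv_g=0$, since $P\nabla u$ is divergence-free. Harmonic functions therefore minimise $\int_M|\bar\partial u|^2$ among functions with the same boundary values. In view of \eqref{energy}, it suffices to show that
\begin{equation}\label{goal}
(Bu_0,u_0)>\kappa\inf_{h\in\Hh}\|u_0-h\|^2\qquad\text{for all }u_0\in C^\infty(\Sigma,\mathbb C)\setminus\Hh .
\end{equation}

Let $u(t)$ be given by Lemma \ref{flow}, and set $E(t)=\|Du\|^2+\frac14\|Bu\|^2$. By \eqref{key},
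\[
E'=-2\re(Du,DBu)-\tfrac12(B^2u,Bu)\le-2\kappa E-\tfrac{n\kappa}{2}\|Bu\|^2 .
\]
Multiplying by $e^{2\kappa t}$ and integrating, we obtain
\begin{equation}\label{decay}
E(t)\le e^{-2\kappa t}E(0),\qquad\int_0^\infty e^{2\kappa t}\|Bu(t)\|^2\,dt<\infty .
\end{equation}
Since $\partial_tu=-Bu$, it follows that $u(t)$ converges in $L^2(\Sigma)$ to some $h$. Since $\|Du(t)\|\to0$, we have $h\in\Hh$. Since $\|Bu(t)\|\to0$, we also have $(B\psi,h)=0$ for every smooth $\psi$.

Put $y(t)=\|u(t)-h\|^2$, and note that $y(0)>0$. By the Cauchy--Schwarz inequality and \eqref{decay},
\begin{equation}\label{fast}
e^{2\kappa t}y(t)\le e^{2\kappa t}\Big(\int_t^\infty\|Bu(s)\|\,ds\Big)^2\le\frac1{2\kappa}\int_t^\infty e^{2\kappa s}\|Bu(s)\|^2\,ds\longrightarrow0 .
\end{equation}
On the other hand,
\[
y'=-2\re(Bu,u-h)=-2(Bu,u),\qquad y''=4\|Bu\|^2 .
\]
Thus $(y')^2\le yy''$, so $\log y$ is convex for as long as $y>0$. Consequently $y$ never vanishes, and
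\[
y(t)\ge y(0)e^{-2\lambda t},\qquad\text{where }\lambda=\frac{(Bu_0,u_0)}{\|u_0-h\|^2}.
\]
Comparison with \eqref{fast} gives $\lambda>\kappa$, which proves \eqref{goal}. Finally, \eqref{orth} follows because $2|\bar\partial u|^2=|\nabla u|^2$ for real $u$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{S32}

We need three lemmas. The first is a case of the Kohn--Rossi extension theorem \cite{KR}. We include the short proof available on K\"ahler manifolds, which uses Siu's $\partial\bar\partial$-Bochner argument \cite{Siu}.

\begin{lem}\label{ext}
Suppose that $\kappa_i>0$ for each $i$. If $f\in C^\infty(\Sigma,\mathbb C)$ and $Df=0$, then the harmonic extension of $f$ is holomorphic. In particular, $\Lambda f=-i\xi f$.
\end{lem}

\begin{proof}
Denote the extension by $f$ as well. Let $\omega=g(J\cdot,\cdot)$, $\theta=g(\xi,\cdot)$ and $\gamma=\bar\partial f$. Since $f$ is harmonic, $d\gamma=\partial\bar\partial f$ is a primitive $(1,1)$-form. Hence
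\[
d\gamma\wedge d\bar\gamma\wedge\omega^{m-2}=-(m-2)!\,|d\gamma|^2\,dv_g .
\]
By \eqref{comp}, $\gamma$ pulls back to $-i\varphi\,\theta$ on $\Sigma$, where $\varphi=\frac12Bf$. For $e\in\Cc$ we have $d\theta(e,Je)=A(e,e)+A(Je,Je)$. Stokes' theorem now gives
\[
-\int_M|d\gamma|^2\,dv_g=\frac1{(m-2)!}\int_\Sigma|\varphi|^2\,\theta\wedge d\theta\wedge\omega^{m-2}=\int_\Sigma\big(H-A(\xi,\xi)\big)|\varphi|^2\,dS_g .
\]
As $m\ge2$, the function $H-A(\xi,\xi)$ is positive. So $Bf=0$, and $f$ is holomorphic by \eqref{energy}.
\end{proof}

The next lemma is an analogue, for fillings, of the Lichnerowicz obstruction of Gauntlett, Martelli, Sparks and Yau \cite{GMSY}. Their argument uses the Ricci curvature of the Sasakian manifold itself, for which our hypotheses give no lower bound.

\begin{lem}\label{hol}
Under the hypotheses of Theorem \ref{main}, let $f\not\equiv0$ be holomorphic and smooth up to $\Sigma$. Suppose that $\xi f=i\tau f$ on $\Sigma$ for a constant $\tau>0$. Then $\tau\ge\kappa$, and if $\tau=\kappa$ then $\nabla^2f\equiv0$.
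\end{lem}

\begin{proof}
Let $u=\bar f$. Then $X=\nabla u$, $Du=\nabla^\Cc u$ and $\nabla^{0,2}u=\nabla^2u$. On $\Sigma$, the Cauchy--Riemann equations give
\[
i\xi u=\tau u,\qquad\partial_\nu u=\tau u,\qquad\varphi=\tau u .
\]
By \eqref{reeb}, $\nabla_\xi\xi=JA\xi=-\alpha\nu$. Since $\nabla^2u$ has type $(0,2)$,
\[
\nabla^2u(\nu,\nu)=-\nabla^2u(\xi,\xi)=-\xi(\xi u)-\alpha\,\partial_\nu u=(\tau^2-\alpha\tau)u .
\]
The equation $0=\Delta u=\Delta_\Sigma u+H\partial_\nu u+\nabla^2u(\nu,\nu)$ therefore becomes
\[
-\Delta_\Sigma u=\tau(H-\alpha)u+\tau^2u .
\]
Pair this with $u$ and use $|\nabla^Tu|^2=|Du|^2+\tau^2|u|^2$. We get
\begin{equation}\label{levi}
\|Du\|^2=\tau\int_\Sigma(H-\alpha)|u|^2\,dS_g .
\end{equation}

We now apply \eqref{id}. Its right side equals $2\tau\|Du\|^2+2\tau^3\|u\|^2$. On the left side, Assumption 2, \eqref{levi} and $\alpha\ge\kappa$ give
\[
\int_\Sigma A(X^T,\bar X^T)\ge\kappa\|Du\|^2+\kappa\tau^2\|u\|^2,\qquad
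\int_\Sigma H|\varphi|^2\ge\tau\|Du\|^2+\kappa\tau^2\|u\|^2 .
\]
Since $\Ric\ge0$, we conclude that
\[
\int_M|\nabla^2u|^2\,dv_g+(\kappa-\tau)\big(\|Du\|^2+2\tau^2\|u\|^2\big)\le0 .
\]
Both assertions follow.
\end{proof}

The equality case rests on a purely Riemannian statement of Obata type. Such statements appear in \cite{RS,XX}, and we give a direct proof. We use the following theorem of Ros \cite{Ros}: if $\Ric\ge0$ and $H>0$, then $\int_\Sigma H^{-1}dS_g\ge\frac{n+1}{n}\operatorname{Vol}(M)$, with equality only if $M$ is isometric to a Euclidean ball.

\begin{lem}\label{obata}
Suppose that $\Ric\ge0$ and $\kappa_i\ge\kappa>0$. If a non-constant real function $x$ satisfies $\nabla^2x=0$ in $M$ and $\partial_\nu x=\kappa x$ on $\Sigma$, then $M$ is isometric to the Euclidean ball of radius $1/\kappa$.
\end{lem}

\begin{proof}
Rescale so that $\kappa=1$ and $|\nabla x|\equiv1$. On $\Sigma$ the parallel field $\nabla x$ equals $\nabla^Tx+x\nu$. Taking its length, and then the tangential and normal parts of its derivative, we obtain
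\begin{equation}\label{ob}
|\nabla^Tx|^2=1-x^2,\qquad\nabla^2_\Sigma x=-xA,\qquad A\nabla^Tx=\nabla^Tx .
\end{equation}
At a critical point of $x|_\Sigma$ we have $x=\pm1$. Differentiating the first identity twice at such a point gives $A^2=A$. So $A$ is the identity there, and $H=n$.

Next take the divergence of the third identity. The Codazzi equation gives $\dv_\Sigma A=dH+\Ric(\nu,\cdot)$. Since $\nabla x$ is parallel, $\Ric(\nu,\nabla^Tx)=-x\Ric(\nu,\nu)$. Using the second identity in \eqref{ob}, we find
\[
g(\nabla^TH,\nabla^Tx)=x\big(|A|^2-H+\Ric(\nu,\nu)\big).
\]
The bracket is non-negative, since $\kappa_i\ge1$. Hence $H$ is non-decreasing along the gradient flow of $x^2$ on $\Sigma$. A flow line starting where $x\ne0$ accumulates at a critical point of $x|_\Sigma$. So $H\le n$ on the set $\{x\ne0\}$, which is dense by \eqref{ob}. Therefore $H\equiv n$.

Now $\Delta_\Sigma x=-nx$, so $\int_\Sigma(1-x^2)=n\int_\Sigma x^2$. It follows that
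\[
\operatorname{Vol}(M)=\int_M|\nabla x|^2\,dv_g=\int_\Sigma x^2\,dS_g=\frac{\operatorname{Vol}(\Sigma)}{n+1}.
\]
This is equality in Ros' theorem. So $M$ is a Euclidean ball, and its radius is one because $H=n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The pull-back of $\omega$ to $\Sigma$ is closed and has $\xi$ in its kernel, so it is preserved by the Reeb flow. By assumption the flow also preserves the metric. It therefore preserves $\Cc$ and $J|_\Cc$.

The closure of the flow in the isometry group of $\Sigma$ is thus a compact torus acting unitarily on $\Hh$. Hence $\Hh$ is the closed span of weight vectors, each of which satisfies
\[
Df=0,\qquad\xi f=i\tau f
\]
weakly, for some $\tau\in\mathbb R$. The operator $f\mapsto(Df,\xi f)$ has injective principal symbol, so these functions are smooth. By Lemma \ref{ext}, each extends holomorphically and satisfies $\Lambda f=\tau f$.

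Suppose that $\sigma_1\le\kappa$, and let $u$ be a real eigenfunction for $\sigma_1$. By \eqref{orth}, $u|_\Sigma$ is not orthogonal to $\Hh$. So $(u,f)\ne0$ for some weight vector $f$. Since $\Lambda$ is symmetric, the corresponding $\tau$ equals $\sigma_1>0$. Lemma \ref{hol} now shows that $\sigma_1=\kappa$ and $\nabla^2f=0$. Applying Lemma \ref{obata} to $\re f$, we see that $M$ is the Euclidean ball of radius $1/\kappa$.

Conversely, this ball has $\sigma_1=\kappa$, with the coordinate functions as eigenfunctions.
\end{proof}

\subsection{Proof of Theorem \ref{circle}}\label{S33}

We first bound the speed of the action along the boundary.

\begin{lem}\label{speed}
Under the hypotheses of Theorem \ref{circle}, $q\le1/\kappa$ on $\Sigma$.
\end{lem}

\begin{proof}
By Hodge theory, each class in $H^1(M;\mathbb R)$ is represented by a closed and co-closed $1$-form whose dual vector field is tangent to $\Sigma$. By \eqref{reilly}, this field is parallel and vanishes on $\Sigma$. Thus $H^1(M;\mathbb R)=0$. Since $\omega(K,\cdot)$ is closed, we may write $K=J\nabla\mu$ for a smooth function $\mu$.

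On $\Sigma$ we have $\nabla\mu=q\nu$, so $\nabla^2\mu=qA$ on $T\Sigma$. Since $K$ is holomorphic, $\nabla^2\mu$ is $J$-invariant. Therefore
\begin{equation}\label{mu}
\Delta\mu=q\big(H+A(\xi,\xi)\big)\ge2m\kappa q\qquad\text{on }\Sigma .
\end{equation}
Since $K$ is Killing, $\tr\nabla^2K=-\Ric(K)$. Comparing this with $\tr\nabla^2(\nabla\mu)=\nabla\Delta\mu+\Ric(\nabla\mu)$ gives
\[
\nabla\Delta\mu=-2\Ric(\nabla\mu).
\]
So $\Delta\mu$ is non-decreasing along the flow of $-\nabla\mu$. A flow line starting on $\Sigma$ stays in $M$ and accumulates at a zero of $K$. At that point $\Delta\mu=2(w_1+\dots+w_m)\le2m$. Hence $\Delta\mu\le2m$ on $\Sigma$, and the lemma follows from \eqref{mu}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{circle}]
The circle acts on the complexified eigenspace of $\sigma_1$. So there is an eigenfunction $u$ with $Ku=iku$ for some integer $k$. After conjugating, we may assume $k\ge0$.

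Suppose first that $k=0$, in which case we may take $u$ real. Let $h\in\Hh$, and let $h_0$ be its average over the circle. Then $Dh_0=0$ and $\xi h_0=0$, so $h_0$ is smooth. By Lemma \ref{ext}, $\Lambda h_0=0$, so $h_0$ is constant. Hence $(u,h)=(u,h_0)=0$, and \eqref{orth} gives $\sigma_1>\kappa$.

Suppose now that $k\ge1$. By \eqref{energy} and Lemma \ref{speed},
\[
0\le(Bu,u)=\int_\Sigma\Big(\sigma_1-\frac kq\Big)|u|^2\,dS_g\le(\sigma_1-\kappa)\|u\|^2 ,
\]
so $\sigma_1\ge\kappa$. If equality holds, then $q=1/\kappa$ wherever $u\ne0$. This set is dense in $\Sigma$, by \eqref{stek} and unique continuation from Cauchy data. Then $\xi=\kappa K$ is a Killing field of $\Sigma$, and the equality case of Theorem \ref{main} applies.
\end{proof}

\end{document}
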